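\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\fq{\mathfrak q}
\def\proj{{\mathcal P}(p)}
\def\Pol{\operatorname{Pol}}
\def\Sing{\operatorname{Sing}}
\def\ran{\operatorname{ran}}

\title{\sc Holomorphic rigidity of the projective spaces of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
Let $M$ be a connected component of the projective space determined by a unital C$^*$-algebra $A$ and a projection $p$. We prove that every biholomorphic map between two such manifolds is, in each irreducible representation, a projectivity or a duality. For simple algebras it is a projectivity composed with a $*$-isomorphism or a $*$-anti-isomorphism. Thus the complex structure of $M$ alone determines a simple algebra up to its opposite. We also classify the holomorphic vector bundles of finite rank on $M$ when $M$ contains a projective plane and $pAp$ has no finite dimensional representations. They come from the traces of $pAp$ and the fundamental group of $M$.
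\end{quote}

\section{Introduction}

Andruchow, Corach and Stojanoff \cite{ACS} realized the Grassmann manifold of a C$^*$-algebra $A$ as a projective space $\proj$. It carries a complex structure, also found by Wilkins \cite{W}, and the invertible elements of $A$ act on it by biholomorphic maps, the projectivities. One purpose of their construction was to obtain information about $A$. We take up two questions raised by it. What are all the biholomorphic maps between these spaces, and how much of $A$ do they preserve? Which holomorphic vector bundles do the spaces carry?

For matrix algebras the first question was answered by Chow \cite{Ch}, and Kaup \cite{K} treated the Grassmann manifolds of Banach spaces. Dineen and Mellon \cite{DM} proved that holomorphic functions on symmetric Banach manifolds of compact type are constant; see also \cite{LS}. For loop spaces of $\PP^1$ and $\PP^n$, where the coefficients commute, Lempert and Zhang studied cohomology, line bundles and automorphisms (\cite{LZ}, \cite{Z1}, \cite{Z2}). M\"uller, Neeb and Sepp\"anen (\cite{MNS}, \cite{NS}) described the sections of bundles which are assumed to be homogeneous, over flag manifolds of root graded groups such as $GL_n(B)$. Finite rank bundles on the usual infinite dimensional projective space split, by theorems of Barth and Van de Ven, Tyurin, Sato (see \cite{CT}) and, for suitable locally convex spaces, Lempert \cite{L}.

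Let $M$ be the connected component of $[p]$ in $\proj$. We show (Theorem \ref{main1}) that, for arbitrary algebras and projections, a biholomorphic map $M\to M'$ is a projectivity or a duality in each irreducible representation. No isometry or boundedness assumption is made. If the algebras are simple, the map is a projectivity composed with a $*$-isomorphism or a $*$-anti-isomorphism. If $p$, $p'$ and their complements are full, then $M$ and $M'$ are biholomorphic if and only if the Banach spaces $(1-p)Ap$ and $(1-p')A'p'$ are linearly isometric (Corollary \ref{isom}). We also confirm the conjecture of \cite{ACS} on the kernel of the projective action (Remark \ref{kernel}).

The main step is to determine the holomorphic vector fields on $M$ (Proposition \ref{fields}). The manifold $M$ may contain no rational curve, so we replace compactness by a resolvent estimate along entire curves. The passage from vector fields to maps uses the Euler field, as is customary in Kaup's work.

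For the second question we assume that $M$ contains a plane (Definition \ref{plane}). This holds for the projective spaces $\PP^n(B)$, $n\ge2$, over any unital C$^*$-algebra $B$, and for all nontrivial projections of simple infinite dimensional algebras of real rank zero. If $pAp$ has no finite dimensional representations, we prove (Theorem \ref{main2}) that holomorphic vector bundles of finite rank on $M$ are equivalent to finite dimensional representations of a Lie group $\Gamma$ with Lie algebra $pAp$. The differentials of these representations are traces. In particular all bundles are flat if $pAp$ has no traces, or if $A$ is simple of real rank zero (Corollary \ref{flat}). The idea is that a bundle which does not split on a plane has a singular locus outside $M$, whose Chow form behaves as a determinant on $pAp$ and produces a finite dimensional representation. We do not know what happens when $M$ contains no plane.

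\section{The projective space.}

All C$^*$-algebras are unital, representations are nonzero, and holomorphic means Fr\'echet holomorphic. We write $G_A$ for the invertible group of $A$ and $G^0_A$ for its identity component. Primes refer to a second pair $(A',p')$.

\begin{fed}
Let $p\in A$ be a projection and $p^\perp=1-p$. Put
$$B=pAp,\qquad X=Ap,\qquad Z=p^\perp Ap,\qquad Y=pAp^\perp .$$
Following \cite{ACS}, let $\mathcal L_p=\{x\in X: x^*x\in G_B\}$ and $\proj=\mathcal L_p/G_B$. For $g\in G_A$, the {\bf projectivity} $T_g$ is the map $[x]\mapsto[gx]$. We denote by $S$ the component of $p$ in $\mathcal L_p$, and by $M$ the component of $[p]$ in $\proj$. If $A=M_{n+1}(B)$ and $p=e_{11}$, we write $M=\PP^n(B)$.
\end{fed}

\begin{rem}\label{basic}
Taking range projections identifies $M$ with the component of $p$ in the space of projections of $A$. The map $k:Z\to M$, $k(x)=[p+x]$, and its translates by projectivities are the charts of $M$ \cite{ACS}. For $z\in Z$ and $y\in Y$,
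$$T_{1+z}k(x)=k(x+z),\qquad T_{1+y}k(x)=k\big(x(1+yx)^{-1}\big),$$
the latter when $1+yx$ is invertible. The derivative of $x\mapsto x(1+yx)^{-1}$ is $h\mapsto(1+xy)^{-1}h(1+yx)^{-1}$.

If $x'$ is close to $x\in S$, then $g=1+(x'-x)(x^*x)^{-1}x^*$ is close to $1$ and $gx=x'$. So $G_A^0$ acts transitively on $S$ and on $M$, and $g\mapsto gp$ is a locally trivial fibration onto $S$.
\end{rem}

\begin{fed}
Let $\Lambda$ be the set of classes of irreducible representations $\pi$ of $A$ with $\pi(p)\ne0,1$. Write $H_\pi=K_\pi\oplus L_\pi$, where $K_\pi=\ran\pi(p)$. If $c_\pi\in A^{**}$ is the central cover of $\pi$, then $c_\pi Z^{**}=\cB(K_\pi,L_\pi)$. For $m=[x]\in M$ put $m_\pi=\ran\pi(x)$. This depends holomorphically on $m$, and the subspaces $m_\pi$, $\pi\in\Lambda$, determine $m$.

We call $p$ {\bf doubly full} if each of $p$ and $p^\perp$ generates $A$ as an ideal. Then $Z\cup Y$ generates $A$ as an algebra, and $A$ embeds in $\hat A=\prod_{\pi\in\Lambda}\cB(H_\pi)$. In a simple algebra every $p\neq0,1$ is doubly full.
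\end{fed}

\begin{rem}\label{bidual}
We shall use two facts about biduals.
\begin{enumerate}
\item A bounded multilinear form on C$^*$-algebras has a unique separately w$^*$-continuous extension to the biduals \cite[Theorem 2.3]{JKR}. The same then holds for the corners $B,X,Y,Z$, and for maps with values in them. We keep the same letter for the extension. Polynomial identities between such maps and the product persist in the biduals, as one sees by polarizing them.
\item A continuous polynomial on $Z^{**}$ which vanishes on partial isometries is zero. Indeed, by the polar decomposition, the sums $\sum\lambda_ie_i$ with orthogonal partial isometries $e_i$ are dense. On these sums we get a polynomial in the $\lambda_i$ which vanishes on the torus.
\end{enumerate}
\end{rem}

\section{The holomorphic vector fields of $M$.}

A holomorphic vector field on $M$ is determined by its expression $Z\to Z$ in the chart $k$. We call such expressions {\bf global}. For example, the Euler field $E(x)=x$ and the maps $Q_y(x)=xyx$, $y\in Y$, are global. We denote by $\fq$ the space of global homogeneous polynomials of degree two.

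\begin{lem}\label{five}
The homogeneous Taylor components of a global field are global, and those of degree at least $5$ vanish.
\end{lem}

\begin{proof}
The projectivity $u_\lambda=T_{p+\lambda p^\perp}$ sends $k(x)$ to $k(\lambda x)$. If $\xi$ is a holomorphic field on $M$, so is the mean $\xi_n$ of $\lambda^{1-n}u_\lambda^*\xi$ over $|\lambda|=1$. Its expression is the Taylor component $P$ of degree $n$.

Fix $x\in Z$, and let $f(t)\in Z$ be the value at $k(x)$ of $T_{1+tx^*}^*\xi_n$. The function $f$ is entire and $f(0)=P(x)$. For $t=re^{i\theta}$ with $|\theta|<\pi$, Remark \ref{basic} gives
$$f(t)=(1+txx^*)\,P\big(x(1+tx^*x)^{-1}\big)\,(1+tx^*x).$$
For $s\ge0$ we have $|1+ts^2|\ge(1+rs^2)\cos(\theta/2)\ge2s\sqrt r\cos(\theta/2)$. Hence
$$\|f(t)\|\le\|P\|\,(1+r\|x\|^2)^2\,r^{-n/2}\,\big(2\cos(\theta/2)\big)^{-n}.$$
Now $\log\|f\|$ is subharmonic, and $\log(2\cos(\theta/2))$ has mean zero on $(-\pi,\pi)$. Therefore $\|P(x)\|\le\|P\|(1+r\|x\|^2)^2r^{-n/2}$. If $n\ge5$, this tends to $0$ as $r\to\infty$.
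\end{proof}

\begin{pro}\label{fields}
Every global field is a polynomial of degree at most two. Let $P\in\fq$. Then
\begin{enumerate}
\item $P(cx)=cP(x)$ for $x\in Z^{**}$ and every central projection $c\in A^{**}$.
\item There is a bounded family $y_\pi\in\cB(L_\pi,K_\pi)$, $\pi\in\Lambda$, such that $\pi(P(x))=\pi(x)y_\pi\pi(x)$ for all $x\in Z^{**}$.
\item If $p$ is doubly full, then $P=Q_y$ for a unique $y\in Y$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume $Z\neq0$. Let $n$ be the largest degree of a nonzero global homogeneous polynomial, and let $P$ be global and homogeneous of degree $n$. The bracket $[Q_y,P]$ is global of degree $n+1$, so it vanishes:
\begin{equation}\label{comm}
dP(x)(xyx)=xy\,P(x)+P(x)\,yx .
\end{equation}
This persists for $x\in Z^{**}$ and $y\in Y^{**}$. If $e\in Z^{**}$ is a partial isometry, taking $x=e$ and $y=e^*$ gives $nP(e)=ee^*P(e)+P(e)e^*e$. For $n\ge3$ this forces $P(e)=0$, and so $P=0$ by Remark \ref{bidual}. Thus $n=2$, and (\ref{comm}) holds for all $P\in\fq$.

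Fix $P\in\fq$ and a partial isometry $e\in Z^{**}$, and put $Z_e=ee^*A^{**}e^*e$. We claim that
\begin{equation}\label{peirce}
P(x)=x\,y_e\,x\quad\hbox{for }x\in Z_e,\qquad\hbox{where } y_e=e^*P(e)e^* .
\end{equation}
Each $x\in Z_e$ near $e$ has an inverse $x^-\in (Z_e)^*$, with $x^-x=e^*e$ and $xx^-=ee^*$. Taking $y=x^-$ in (\ref{comm}) gives $2P(x)=ee^*P(x)+P(x)e^*e$, that is, $P(x)\in Z_e$. Taking $y=x^-hx^-$ with $h\in Z_e$ gives $dP(x)h=hx^-P(x)+P(x)x^-h$. This says that $x^-P(x)x^-$ has zero derivative on $Z_e$ near $e$. So (\ref{peirce}) holds near $e$, and hence on $Z_e$.

Since $ce\in Z_e$, we get $P(ce)=cP(e)$, and item 1 follows from Remark \ref{bidual}.

Let $x=\eta\otimes f\in\cB(K_\pi,L_\pi)$ have rank one, where $\eta\in L_\pi$ and $f$ is a functional on $K_\pi$. By (\ref{peirce}), $P(x)=\gamma(\eta,f)x$ for a scalar $\gamma(\eta,f)$. The function $\gamma$ is holomorphic for $\eta,f\ne0$ and homogeneous of degree one in each variable. By Hartogs' theorem on two dimensional subspaces it is bilinear. It is bounded by $\|P\|$, so $\gamma(\eta,f)=f(y_\pi\eta)$ with $\|y_\pi\|\le\|P\|$. If $e$ is any partial isometry in $\cB(K_\pi,L_\pi)$, comparing with (\ref{peirce}) on the rank one elements of $Z_e$ gives $y_e=e^*e\,y_\pi\,ee^*$. So $P(e)=ey_\pi e$. Item 2 now follows from item 1 and Remark \ref{bidual}.

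Let $p$ be doubly full and $y=(y_\pi)\in\hat A$. We must show that $y\in A$. Let $\omega$ be a bounded functional on $\hat A$ which vanishes on $A$, and put $\beta(a,b)=\omega(ayb)$ for $a,b\in A$. Since $xyx\in A$, we have $\beta(ax,xb)=0$ for $a,b\in A$ and $x\in Z$, and hence also in the biduals. Both $p$ and $p^\perp$ have central carrier $1$, so the comparison theorem gives a partial isometry $e\in Z^{**}$ with central carrier $1$. Take $x=uev$, with $u$ unitary in $p^\perp A^{**}p^\perp$ and $v$ unitary in $pA^{**}p$. We obtain $\beta(aev,ueb)=0$ for all $a,b,u,v$. The elements $aev$ span a w$^*$-dense subspace of $A^{**}p$, and the elements $ueb$ span one of $p^\perp A^{**}$. Hence $\omega(y)=\beta(p,p^\perp)=0$, and $y\in A$. Uniqueness holds because $Q_y(y^*)=y^*yy^*$.
\end{proof}

\section{Biholomorphic maps and projectivities.}

On each $\cB(H_\pi)$ fix a transposition $a\mapsto a^t$ which leaves $\pi(p)$ fixed.

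\begin{fed}
A {\bf spatial family} consists of a bijection $\pi\mapsto\pi'$ from $\Lambda$ onto $\Lambda'$ and maps $\theta_\pi:\cB(H_\pi)\to\cB(H_{\pi'})$, each of one of the forms
$$(+)\quad\theta_\pi(a)=w_\pi aw_\pi^{-1},\qquad\qquad(-)\quad\theta_\pi(a)=w_\pi a^tw_\pi^{-1},$$
with $\sup_\pi\|w_\pi\|\,\|w_\pi^{-1}\|<\infty$. Each $\theta_\pi$ induces a biholomorphic map $\theta_\pi^\sharp$ on closed subspaces. If $r$ is an idempotent, it sends $\ran r$ to $\ran\theta_\pi(r)$ in case $(+)$, and to $\ran(1-\theta_\pi(r))$ in case $(-)$. So $\theta^\sharp_\pi$ is a classical projectivity in the first case and a {\bf duality} in the second.

An {\bf isomorphism of pairs} is a bounded linear bijection $\varphi:Z\to Z'$ for which there is a linear bijection $\psi:Y\to Y'$ with $\varphi(xyx)=\varphi(x)\psi(y)\varphi(x)$ for all $x\in Z$, $y\in Y$.
\end{fed}

\begin{lem}\label{spatial}
Let $\varphi:Z\to Z'$ be a bounded linear bijection with $\varphi\,\fq\,\varphi^{-1}=\fq'$. Then there is a spatial family such that, for $x\in Z$ and $\pi\in\Lambda$,
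$$\pi'(\varphi x)=\pm\theta_\pi(\pi x)\qquad\hbox{and}\qquad k'(\varphi x)_{\pi'}=\theta_\pi^\sharp\big(k(x)_\pi\big),$$
where the sign is the type of $\theta_\pi$.
\end{lem}

\begin{proof}
Extend $\varphi$ to the biduals, and write $P(x,x')$ for the polarization of $P$. Three notions can be expressed in terms of $\fq$.

First, a nonzero $x\in Z^{**}$ is a rank one operator in some summand $c_\pi Z^{**}$ if and only if $P(x)\in\C x$ for all $P\in\fq$. Necessity was seen above. Conversely, $xY^{**}x\subseteq\C x$ implies that $x$ is a multiple of a partial isometry with minimal initial projection.

Second, two such elements $x,x'$ lie in the same summand if and only if $P(x,x')\ne0$ for some $P\in\fq$. One implication follows from item 1 of Proposition \ref{fields}, and the other by taking $P=Q_y$.

Third, for the same reasons, $(1-c_\pi)Z^{**}$ is the set of all $x$ such that $P(x,x')=0$ for every $P\in\fq$ and $x'\in c_\pi Z^{**}$.

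So there is a bijection $\pi\mapsto\pi'$ with $\varphi(c_\pi x)=c_{\pi'}\varphi(x)$. The induced w$^*$-continuous bijection $\cB(K_\pi,L_\pi)\to\cB(K_{\pi'},L_{\pi'})$ preserves rank one in both directions. Such a map preserves or interchanges the two families of maximal linear spaces of rank one operators, and so has the classical form (cf.\ \cite{OS})
\begin{equation}\label{axb}
x\mapsto axb\qquad\hbox{or}\qquad x\mapsto ax^tb,
\end{equation}
with $a,b$ invertible. We have $\|a\|\|b\|\le\|\varphi\|$ and $\|a^{-1}\|\|b^{-1}\|\le\|\varphi^{-1}\|$. Normalizing $\|a\|=1$, the operators $a^{\pm1},b^{\pm1}$ are bounded uniformly in $\pi$.

In the first case let $w_\pi$ be $b^{-1}$ on $K_\pi$ and $a$ on $L_\pi$. In the second let it be $-a$ on $K_\pi$ and $b^{-1}$ on $L_\pi$. The idempotent $r=\pi(p+x)$ has range $k(x)_\pi$. Then $\theta_\pi(r)$ in the first case, and $1-\theta_\pi(r)$ in the second, equals $\pi'(p'+\varphi x)$.
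\end{proof}

\begin{teo}\label{main1}
Let $p\in A$ and $p'\in A'$ be projections.
\begin{enumerate}
\item For every biholomorphic map $F:M\to M'$ there is a spatial family such that $F(m)_{\pi'}=\theta_\pi^\sharp(m_\pi)$ for all $m\in M$ and $\pi\in\Lambda$.
\item Let $p$ and $p'$ be doubly full. Every isomorphism of pairs $\varphi$ extends to a biholomorphic map $F_\varphi:M\to M'$, with $F_\varphi\circ k=k'\circ\varphi$. The biholomorphic maps $M\to M'$ are exactly the maps $T_g\circ F_\varphi$ with $g\in G^0_{A'}$.
\item Let $A$ and $A'$ be simple and $p,p'\ne0,1$. Regard the points of $M$ as projections $q$. Then every biholomorphic map $M\to M'$ has one of the forms
$$q\mapsto T_g\big(\theta(q)\big),\qquad q\mapsto T_g\big(1-\theta(q)\big),$$
where $g\in G^0_{A'}$, and $\theta:A\to A'$ is a $*$-isomorphism in the first case and a $*$-anti-isomorphism in the second.
\end{enumerate}
\end{teo}

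\begin{proof}
1) After composing with a projectivity we may assume that $F[p]=[p']$. Regard $F$ as a germ $Z\to Z'$ at $0$ and put $\varphi=dF(0)$. For $P'\in\fq'$, the global field $F^*P'$ vanishes to second order at $0$. By Proposition \ref{fields} it equals its quadratic term $\varphi^{-1}P'\varphi$. The same applies to $F^{-1}$, so $\varphi\,\fq\,\varphi^{-1}=\fq'$.

Likewise $F^*E'=E+P$ for some $P\in\fq$. Write $\varphi^{-1}F=\sum_{n\ge1}f_n$, with $f_1(x)=x$. The equation $dF(x)(x+P(x))=F(x)$ reads
$$(n-1)f_n(x)=-df_{n-1}(x)P(x),\qquad n\ge2 .$$
If $(y_\pi)$ is the family attached to $P$, induction gives $\pi(f_n(x))=\pi(x)(-y_\pi\pi(x))^{n-1}$. Therefore, for small $x$,
\begin{equation}\label{mob}
\pi\big(\varphi^{-1}F(x)\big)=\pi(x)\big(1+y_\pi\pi(x)\big)^{-1}.
\end{equation}
By Lemma \ref{spatial}, $F(m)_{\pi'}=\theta_\pi^\sharp((1+y_\pi)m_\pi)$ for $m$ near $[p]$. Both sides are holomorphic on the connected manifold $M$, so they agree everywhere. It remains to compose $\theta_\pi$ with conjugation by $1+y_\pi$.

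2) By Proposition \ref{fields}, the isomorphisms of pairs are exactly the maps $\varphi$ of Lemma \ref{spatial}. Take one, with its spatial family. Since $Q_y$ determines $y$, we also have $\pi'(\psi y)=\pm\theta_\pi(\pi y)$. Define a group homomorphism $\Theta:G_A\to G_{\hat A'}$ by $\Theta(g)_{\pi'}=\theta_\pi(\pi g)^{\pm1}$. Then
$$\theta_\pi^\sharp\big(\pi(g)m_\pi\big)=\Theta(g)_{\pi'}\,\theta_\pi^\sharp(m_\pi),\quad\Theta(1+z)=1+\varphi z,\quad\Theta(1+y)=1+\psi y .$$
Let $G_1$ be the group generated by $1+Z$ and $1+Y$. It is transitive on $M$, because $G_A^0$ is generated by $G_1$ and by diagonal elements, which normalize $G_1$ and fix $[p]$. Since $\Theta(G_1)=G_1'$, the maps $\theta_\pi^\sharp$ define a bijection $F_\varphi:M\to M'$. In the charts $T_g\circ k$ and $T_{\Theta(g)}\circ k'$, $g\in G_1$, it equals $\varphi$. So it is biholomorphic.

Conversely, for $F$ as in the proof of 1, we now have $P=Q_y$ with $y\in Y$. By (\ref{mob}), $F=F_\varphi\circ T_{1+y}=T_{1+\psi y}\circ F_\varphi$.

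3) Fix $\pi\in\Lambda$. Both $\pi$ and $\pi'$ are faithful. The map $\theta_\pi$ attached to $\varphi$ carries $\pi(Z)$ onto $\pi'(Z')$ and $\pi(Y)$ onto $\pi'(Y')$. It therefore restricts to an isomorphism or anti-isomorphism of $A$ onto $A'$, which induces $F_\varphi$. An isomorphism of C$^*$-algebras is a $*$-isomorphism followed by the exponential of a derivation \cite{O}, and derivations of simple unital C$^*$-algebras are inner \cite[4.1.11]{Sa}. The inner factor is absorbed in $T_g$.
\end{proof}

\begin{cor}\label{isom}
Let $p$ and $p'$ be doubly full. Then $M$ and $M'$ are biholomorphic if and only if $Z$ and $Z'$ are linearly isometric. In particular, $\PP^1(B)$ and $\PP^1(B')$ are biholomorphic if and only if $B$ and $B'$ are Jordan $*$-isomorphic.
\end{cor}

\begin{proof}
A surjective linear isometry $\varphi:Z\to Z'$ satisfies $\varphi(xz^*x)=\varphi(x)\varphi(z)^*\varphi(x)$ \cite{Har}, so it is an isomorphism of pairs.

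Conversely, let $\varphi$ be an isomorphism of pairs, and define $T:Z\to Z$ by $Tx=\psi^{-1}(\varphi(x)^*)^*$. With the notation of (\ref{axb}), $T$ acts in each representation by $x\mapsto a^*a\,x\,bb^*$, or by the same formula applied to $x^t$. So $T$ is the restriction of an operator $x\mapsto h_1xh_2$ on $\hat A$, with $h_1,h_2$ positive and invertible. The spectrum of this operator lies in a compact subinterval of $(0,\infty)$. Its powers $x\mapsto h_1^{\pm1/2}xh_2^{\pm1/2}$ are then limits of polynomials in it, and leave $Z$ invariant. The bijection $\varphi\circ T^{-1/2}$ has the form (\ref{axb}) with $a,b$ unitary, so it is isometric. The last assertion follows from Kadison's theorem on isometries of C$^*$-algebras.
\end{proof}

\begin{rem}\label{kernel}
Section 4 of \cite{ACS} ends with the conjecture that $T_g$ is the identity of $\proj$ exactly when $g$ commutes with every projection equivalent to $p$. Sufficiency is proved there. Necessity also holds, for all $A$ and $p$. If $T_g$ is the identity, write $g=(g_{ij})$ in terms of $p$. Then $g_{21}=0$ and $g_{22}x=x(g_{11}+g_{12}x)$ for $x\in Z$. The quadratic term gives $xg_{12}x=0$ for all $x$, so $g_{12}=0$. The same argument applies at every point of $\proj$.
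\end{rem}

\section{Vector bundles near a plane.}

For a complex vector space $W$ we write $\PP(W)$ for the ordinary space of lines in $W$.

\begin{fed}\label{plane}
A {\bf plane} is a three dimensional subspace $W_0\subseteq X$ such that $W_0\setminus\{0\}\subseteq S$. If there is one, we say that $M$ contains a plane. By Remark \ref{basic}, every point of $S$ then lies on a plane.
\end{fed}

\begin{exa}\label{examples}
The space $M$ contains a plane in each of the following cases.
\begin{enumerate}
\item $M=\PP^n(B)$ with $n\ge2$. Take scalar columns.
\item $M=\PP^1(B)$, and $B$ has normal elements $a,b$ such that $C^*(1,a,b)$ has no characters. Take the span of the columns $(1,0)$, $(0,1)$, $(a,b)$. Indeed, a state vanishing on $|a-\alpha|^2+|b-\beta|^2$ would restrict to a character.
\item $A$ is simple, infinite dimensional and of real rank zero, and $p\ne0,1$. Choose a projection $f\ne0$ with $2[f]\le[p^\perp]$. Then $[p]\le n[f]$ for some $n$. The monoid of projections has refinement \cite{AP}, so $[f]=\sum_{i=0}^n[f_i]$ and $[p]=\sum_i i[f_i]$ for some $f_i$ \cite[Lemma 1.9]{We}. Thus $p$ lies in a direct sum of algebras $M_{i+2}(\C)$, and has rank $i$ in each. In each summand, use multiplication by $\lambda_0+\lambda_1t+\lambda_2t^2$, from polynomials of degree $<i$ to polynomials of degree $<i+2$.
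\end{enumerate}
\end{exa}

Fix a plane $W_0$ and a holomorphic vector bundle $V$ of finite rank $r$ on $M$. We also write $V$ for its pull-back to the open set $S/\C^*\subseteq\PP(X)$. Choose a closed complement $X_0$ of $W_0$ and a Euclidean norm on $W_0$. A {\bf section near $W_0$} is a holomorphic map $s$, with $s(x)\in V_{[x]}$, defined on some cone
$$\Omega_\varepsilon=\{z+w:\ z\in W_0,\ w\in X_0,\ \|w\|<\varepsilon|z|\}.$$
It has {\bf degree} $d$ if $s(\lambda x)=\lambda^ds(x)$, that is, if it is a section of $V(d)$. We denote by $\Pol_n$ the Banach space of continuous $n$-homogeneous polynomials on $X$, which is $0$ for $n<0$.

Cover $W_0\setminus\{0\}$ by finitely many open cones $O_\alpha$ such that $V$ has frames of degree zero over $\{z+w\in\Omega_\varepsilon:z\in O_\alpha\}$, with transition matrices $g_{\alpha\beta}$ bounded by a constant $C$. Expand $g_{\alpha\beta}=\sum_jg^{(j)}_{\alpha\beta}$ in powers of $w$. A {\bf formal section} of degree $d$ is a family of series $f_\alpha=\sum_jf_\alpha^{(j)}$ with $f_\alpha=g_{\alpha\beta}f_\beta$. Here $f_\alpha^{(j)}$ is holomorphic on $O_\alpha\times X_0$, of degree $j$ in $w$ and $d-j$ in $z$. The next lemma is a Banach space version of a classical convergence principle. It holds for any bundle on $\Omega_\varepsilon/\C^*$.

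\begin{lem}\label{conv}
Every formal section converges to a section near $W_0$.
\end{lem}

\begin{proof}
Choose compact sets $K''_\alpha\subseteq K'_\alpha\subseteq O_\alpha$ in the unit sphere of $W_0$, with the $K''_\alpha$ covering the sphere and $K''_\alpha$ interior to $K_\alpha'$. Take $\delta>0$ so that $(z+u)/|z+u|\in K'_\alpha$ whenever $z\in K''_\alpha$, $u\perp z$ and $|u|\le\delta$. Let $a_j$ be the supremum of $|f_\alpha^{(j)}(z,w)|$ over all $\alpha$, $z\in K'_\alpha$ and $\|w\|\le1$. It is finite.

The maximum principle on a disc $z+\zeta u$, $|\zeta|\le1$, $|u|=\delta$, bounds $|f_\alpha^{(j)}|$ on $K''_\alpha$ by $(1+\delta^2)^{(d-j)/2}a_j$. Each $z\in K'_\alpha$ lies in some $K''_\beta$. So $f_\alpha=g_{\alpha\beta}f_\beta$ and Cauchy's estimates give
$$a_j\le C(1+\delta^2)^{(d-j)/2}a_j+C\sum_{i=1}^j\varepsilon^{-i}a_{j-i}.$$
For large $j$ the first term on the right is at most $a_j/2$. It follows that $a_j$ grows at most geometrically.
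\end{proof}

\begin{lem}\label{frame}
Suppose that $V|_{\PP(W_0)}$ is a direct sum of line bundles. Then $V$ has a frame $s_1,\dots,s_r$ near $W_0$ with $s_i$ of some degree $d_i$. The space of germs of sections of degree $d$ near $W_0$ is $\cE_d=\bigoplus_i\Pol_{d-d_i}s_i$.
\end{lem}

\begin{proof}
Start with a homogeneous frame on $W_0\setminus\{0\}$. To extend a section of degree $d$ to order $j$ in $w$ we must solve
$$f^{(j)}_\alpha-g^{(0)}_{\alpha\beta}f^{(j)}_\beta=\sum_{i\ge1}g^{(i)}_{\alpha\beta}f_\beta^{(j-i)} .$$
The right side is a continuous polynomial in $w$, with values in the \v Cech cocycles of $V(d-j)$ on $\PP(W_0)$. Line bundles on $\PP^2$ have $H^1=0$. So the coboundary maps the Fr\'echet space of $0$-cochains onto the cocycles. Its kernel is finite dimensional, hence it has a continuous linear right inverse. We obtain formal sections, which converge by Lemma \ref{conv} and form a frame on a smaller cone.

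Finally, a holomorphic function of degree $n$ on $\Omega_\varepsilon$ lies in $\Pol_n$. Indeed, its term of order $j$ in $w$ is holomorphic of degree $n-j$ in $z\in W_0\setminus\{0\}$, so it is a polynomial by Hartogs' theorem.
\end{proof}

To prove that $V$ does split on the plane we need two more lemmas. The first is a standard argument of Grothendieck and Horrocks. We write $\Sing\cF$ for the set where a sheaf $\cF$ is not locally free.

\begin{lem}\label{sing}
Let $\cF$ be a reflexive coherent sheaf on a finite dimensional projective space, locally free along a projective plane $\Pi$. If $L$ is a linear subspace containing $\Pi$, then $\Sing(\cF|_L)^{**}=L\cap\Sing\cF$.
\end{lem}

\begin{proof}
We may assume that $L$ is a hyperplane. One inclusion is clear. Suppose that $(\cF|_L)^{**}$ is free, of rank $r$, at a point $x\in L\cap\Sing\cF$. Let $R$ be the local ring at $x$, $t$ an equation of $L$, $N=\cF_x$, and $I$ the ideal of $\Sing\cF$. Let $U\subseteq\operatorname{Spec}R$ be the complement of the zero set of $I$, and $U_0=U\cap\{t=0\}$.

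Since $\Sing\cF$ misses $\Pi$, the ideal $I$ has height at least $3$ both in $R$ and in $R/t$. The module $N/tN$ is free on $U_0$, so $H^0(U_0,N/tN)=(R/t)^r$ and $H^1(U_0,N/tN)=0$. Thus $t$ acts surjectively on $H^1(U,N)=H^2_I(N)$. This module is finitely generated, because $N$ is locally free on $U$ and $I$ has height at least $3$ \cite[VIII.2.3]{G}. By Nakayama's lemma it is zero. Therefore $N=H^0(U,N)$ maps onto $(R/t)^r$ with kernel $tN$. Then $N$ has $r$ generators and is free, a contradiction.
\end{proof}

The second lemma adapts the proof of the Gleason--Kahane--\.Zelazko theorem.

\begin{lem}\label{gkz}
Let $N\ge1$. Suppose that every finite dimensional subspace of $B$ containing $1$ carries an $N$-homogeneous polynomial $\chi$, with $\chi(1)=1$, which vanishes at no invertible element of $B$. Then $B$ has a finite dimensional representation.
\end{lem}

\begin{proof}
For such a polynomial,
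\begin{equation}\label{roots}
\chi(t-b)=\prod_{i=1}^N\big(t-\lambda_i(b)\big),\qquad\lambda_i(b)\in\sigma(b),
\end{equation}
and so $|\chi(b)|\le\|b\|^N$. A limit along an ultrafilter of subspaces gives a continuous polynomial $\chi$ on $B$ which still satisfies (\ref{roots}). Put $\tau=d\chi(1)$.

The entire function $\chi(e^{sa}e^{tb})$ of $(s,t)$ has exponential type and no zeros, so it equals $e^{s\tau(a)+t\tau(b)}$. In particular $\chi(e^b)=e^{\tau(b)}$, and the Campbell--Hausdorff formula gives $\tau(ab-ba)=0$. Expanding $\log\chi(1-tb)=\tau(\log(1-tb))$ gives $\tau(b^n)=\sum_i\lambda_i(b)^n$. Thus $\tau$ is a nonzero positive trace.

The closed ideal $I=\{b:\tau(b^*b)=0\}$ contains $\prod_i(b-\lambda_i(b))$ for every selfadjoint $b$. So every selfadjoint element of $B/I$ has at most $N$ spectral values, and $B/I$ is finite dimensional.
\end{proof}

\begin{pro}\label{split}
If $B$ has no finite dimensional representations, then $V|_{\PP(W_0)}$ is a direct sum of line bundles.
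\end{pro}

\begin{proof}
{\it Step 1: the singular cone.} Let $W\subseteq X$ be finite dimensional with $W_0\subseteq W$. We use Grothendieck's effective Lefschetz theorem \cite[IV.1.5]{Ht}. It says that every vector bundle on the formal completion of $\PP(W)$ along $\PP(W_0)$ comes from an algebraic bundle on a Zariski neighbourhood of the plane, and that formal homomorphisms of such bundles are algebraic. Apply it to the completion of $V$, which is algebraic by GAGA, and extend the result to a reflexive sheaf $\cF_W$ on $\PP(W)$. By Lemma \ref{conv}, $\cF_W\cong V$ on an ordinary neighbourhood of $\PP(W_0)$. This property determines $\cF_W$ up to isomorphism, since a closed algebraic set missing a plane has codimension at least $3$.

By uniqueness and Lemma \ref{sing}, $\Sing\cF_W=\PP(W)\cap\Sing\cF_{W'}$ whenever $W\subseteq W'$. So there is a cone $\cC\subseteq X$ such that each $\cC\cap W$ is the affine cone over $\Sing\cF_W$, and $\cC\cap W_0=\{0\}$.

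{\it Step 2: $\cC B\subseteq\cC$.} Let $x\in\cC$ and $b\in B$, and put $W=W_0+\C x$, $W'=W+Wb$. For small $t$ the element $h=1+tb$ is invertible, and $\PP(W_0h)$ lies in the neighbourhood where $\cF_{W'}\cong V$. Right multiplication by $h$ embeds $\PP(W)$ in $\PP(W')$ and does not change the image of a point of $S$ in $M$. By uniqueness, the double dual of the pull-back of $\cF_{W'}$ under this embedding is $\cF_W$. Lemma \ref{sing} gives $x(1+tb)\in\cC$ for small $t$. Since $\cC\cap W'$ is algebraic, this holds for all $t$.

{\it Step 3: a maximal subspace.} Enlarge $W_0$ one dimension at a time, keeping trivial intersection with $\cC$. If this can be done indefinitely, $V|_{\PP(W_0)}$ extends to a vector bundle on projective spaces of every dimension. It then splits, by the theorem of Barth, Van de Ven, Tyurin and Sato (see \cite{CT}). We show that the process cannot stop.

Suppose that it stops at $W$, and put $c=\dim W$. For $x\notin W$ let $\cF=\cF_{W+\C x}$, a sheaf on $\PP^c$. Its singular set is nonempty by maximality, and finite because it misses the hyperplane $\PP(W)$. At each singular point the depth of $\cF$ lies between $2$ and $c-1$. Serre duality therefore gives, for large $m$,
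$$\#\Sing\cF\le\sum_{j=2}^{c-1}h^j(\cF(-m)).$$
The sequences $0\to\cF(l-1)\to\cF(l)\to\cF_W(l)\to0$ give $h^j(\cF(l-1))\le h^j(\cF(l))+h^{j-1}(\cF_W(l))$, and $h^j(\cF(l))=0$ for large $l$. Hence
$$\#\Sing\cF\le D:=\sum_{i=1}^{c-2}\ \sum_{l\in\mathbb Z}h^i\big(\PP(W),\cF_W(l)\big).$$
The number $D$ is finite, since $\cF_W$ is a vector bundle on $\PP^{c-1}$, and it does not depend on $x$.

{\it Step 4: the determinant.} Let $B_0\subseteq B$ be a finite dimensional subspace containing $1$. Choose a finite dimensional $W'\ne W$ containing $WB_0$. By Step 3, projection from $\PP(W)$ maps $\Sing\cF_{W'}$ onto $\PP(W'/W)$ with at most $D$ points in each fibre. So $\Sing\cF_{W'}$ has codimension $c$, and the union of its components of codimension $c$ has degree $\delta$ with $1\le\delta\le D$.

Let $R(x_1,\dots,x_c)$ be the Chow form of this union. It is a polynomial on $(W')^c$, of degree $\delta$ in each vector. It vanishes only if the $x_i$ are dependent or their span meets $\cC\setminus\{0\}$. For a basis $e_1,\dots,e_c$ of $W$ put
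$$\chi(b)=R(e_1b,\dots,e_cb)/R(e_1,\dots,e_c),\qquad b\in B_0 .$$
If $b$ is invertible, then $Wb\cap\cC=\{0\}$ by Step 2, so $\chi(b)\ne0$. A power of $\chi$ has degree $N=(cD)!$, which is independent of $B_0$. By Lemma \ref{gkz}, $B$ has a finite dimensional representation, contrary to the hypothesis.
\end{proof}

\section{The classification of vector bundles on $M$.}

The Lie algebra $B$ acts on sections by $(b\cdot s)(x)=\frac d{dt}\big|_{t=0}s(xe^{tb})$. This action preserves degrees.

\begin{lem}\label{canon}
Suppose that $B$ has no finite dimensional representations. Near each plane $W_0$, the bundle $V$ has a frame whose linear span $\cN(W_0)$ is $B$-invariant. This span contains every finite dimensional $B$-invariant space of germs of sections near $W_0$. Commutators of $B$ act on it as zero.
\end{lem}

\begin{proof}
Take the frame given by Proposition \ref{split} and Lemma \ref{frame}. Then $b\cdot s_i=\sum_jc_{ji}(b)s_j$, with bounded linear maps $c_{ji}:B\to\Pol_{d_i-d_j}$. On polynomials, $(b\cdot P)(x)=dP(x)(xb)$. By Remark \ref{bidual}, these formulas define a bounded representation of the Lie algebra $B^{**}$ on each Banach space $\cE_d$, for which $(b\cdot s)(x)$ is w$^*$-continuous in $b$.

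The subspaces $\cE_d^n=\bigoplus_{d-d_i\ge n}\Pol_{d-d_i}s_i$ are invariant. The quotient $\cE_d^n/\cE_d^{n+1}$ is the tensor product of $\Pol_n$ with a representation of dimension at most $r$.

The von Neumann algebra $B^{**}$ has no finite type I summand, so it contains a unital copy of $M_\nu(\C)$ for every $\nu$. Take $\nu>r$ with $\nu>d-\min_id_i$, and put
$$b_0=\frac{2\pi i}\nu(1-\nu e_{11})\in\mathfrak{sl}_\nu(\C),\qquad e^{b_0}=\zeta1,\qquad\zeta=e^{2\pi i/\nu}.$$
Let $J$ be the exponential of the action of $b_0$ on $\cE_d$. Since $e^{b_0}$ is central, $J$ commutes with the action of $B^{**}$. The algebra $\mathfrak{sl}_\nu$ acts trivially in dimensions less than $\nu$. Hence $J$ acts on $\cE_d^n/\cE^{n+1}_d$ as the scalar $\zeta^n$, and the scalars which occur are distinct. Therefore $\cN_d=\ker(J-1)$ is an invariant complement of $\cE_d^1$. It has a basis of sections $s_i+\sum_{d_j<d}P_js_j$, one for each $i$ with $d_i=d$. Together these bases form a frame, and we put $\cN(W_0)=\bigoplus_d\cN_d$.

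A finite dimensional $B$-invariant space of germs is invariant under $\C^*$, so it is the sum of its homogeneous parts. Let $N\subseteq\cE_d$ be one of them. It is $B^{**}$-invariant by w$^*$-continuity. Repeat the construction with $\nu>\dim N$. Then $J=1$ on both $N$ and $\cN_d$. As $\dim\ker(J-1)=\dim\cN_d$, we get $N\subseteq\cN_d$.

Finally, the kernel of the action of $B^{**}$ on $\cN(W_0)$ is a Lie ideal containing $\mathfrak{sl}_\nu$. Write $B^{**}=M_\nu(R)$. This ideal contains all off-diagonal matrices, since $ae_{ij}=[ae_{ii},e_{ij}]$. These generate a Lie algebra which contains every commutator.
\end{proof}

\begin{fed}
Let $\tilde S$ be the universal covering of $S$. Let $\Gamma$ be the group of all lifts to $\tilde S$ of the maps $x\mapsto xh$, where $h\in G_B$ and $Sh=S$. It is a complex Lie group with Lie algebra $B$, and $\tilde S\to M$ is a holomorphic principal $\Gamma$-bundle. Hence $\pi_0(\Gamma)=\pi_1(M)$. If $\mathcal L_p$ is connected and simply connected, then $\Gamma=G_B$. A holomorphic representation $\rho$ of $\Gamma$ on a finite dimensional space $N$ defines the vector bundle $V_\rho=\tilde S\times_\Gamma N$ on $M$.
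\end{fed}

\begin{teo}\label{main2}
Suppose that $M$ contains a plane and that $pAp$ has no finite dimensional representations. Then $\rho\mapsto V_\rho$ is an equivalence between the category of finite dimensional holomorphic representations of $\Gamma$ and the category of holomorphic vector bundles of finite rank on $M$. Moreover, $d\rho(ab)=d\rho(ba)$ for every such $\rho$ and all $a,b\in pAp$.
\end{teo}

\begin{proof}
Let $V$ be a bundle of rank $r$, and let $W_0$ be a plane containing $p$. For $g\in G_A^0$, consider the germs at $gp$ of the sections in $\cN(gW_0)$. If $g'$ is near $g$, the plane $g'W_0$ lies, apart from the origin, in the cone where these sections form a frame. By Lemma \ref{canon} the same sections span $\cN(g'W_0)$. We thus have a local system of rank $r$ on $G^0_A$, which becomes trivial on the universal covering $\tilde G$.

The orbit map $\tilde G\to\tilde S$ is a fibration, and its fibres are connected because $\tilde S$ is simply connected. The germs are locally constant along these fibres. So they define an $r$-dimensional $B$-invariant space $\cN$ of holomorphic sections over $\tilde S$, and evaluation $\cN\to V_{[x]}$ is bijective at every $x\in\tilde S$.

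The cones $\Omega_\varepsilon$ are simply connected, so they lift to $\tilde S$. By Lemma \ref{canon} and the identity theorem, $\cN$ contains every finite dimensional $B$-invariant space of sections over $\tilde S$. The group $\Gamma$ acts on sections by $(\gamma s)(x)=s(x\gamma)$ and permutes such spaces. So it preserves $\cN$. Call this representation $\rho$. It is holomorphic, since it is obtained by comparing the evaluations at $x$ and $x\gamma$. The map $(x,s)\mapsto s(x)$ gives $V_\rho\cong V$.

If we start from $V=V_\rho$, the sections $x\mapsto[x,v]$, $v\in N$, form an invariant space of dimension $r$. This space is $\cN$, so we recover $\rho$. A bundle map $V\to V'$ sends $\cN$ to a finite dimensional invariant space, hence into $\cN'$. Thus it comes from a unique intertwining operator. The last assertion is part of Lemma \ref{canon}.
\end{proof}

\begin{cor}\label{flat}
Let $V$ be a holomorphic vector bundle of finite rank on $M$.
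\begin{enumerate}
\item If $M$ contains a plane and $pAp$ has no tracial state, then $V$ is flat, that is, it comes from a representation of $\pi_1(M)$.
\item Under the hypotheses of Theorem \ref{main2}, if $M$ is simply connected and $pAp$ has a unique tracial state, then $V$ is a direct sum of line bundles.
\item If $A$ is simple, infinite dimensional and of real rank zero, and $p\neq0,1$, then $V$ is flat.
\end{enumerate}
\end{cor}

\begin{proof}
In each case Theorem \ref{main2} applies, using Example \ref{examples} for item 3. Write $V=V_\rho$. The matrix entries of $d\rho$ are bounded traces, hence linear combinations of tracial states. In case 1 this gives $d\rho=0$, so $\rho$ factors through $\pi_0(\Gamma)$.

In case 2, $\Gamma$ is connected and $d\rho(b)=\tau(b)d\rho(1)$, where $\tau$ is the tracial state. The loop $e^{2\pi it}p$ contracts inside a plane, so $\exp(2\pi i\,d\rho(1))=1$. Thus $d\rho(1)$ is diagonalizable and $\rho$ is a sum of characters.

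In case 3, take an integer $N>\|d\rho\|$ and a projection $f\ne0$ with $N[f]\le[p]$ and $[f]\le[p^\perp]$. Let $e\in B$ be a projection with $[e]\le[f]$, and choose $v\in Z$ with $v^*v=e$. The loop $p-e+e^{2\pi it}e$ contracts in the sphere
$$\{p-e+\lambda e+\mu v:\ |\lambda|^2+|\mu|^2=1\}\subseteq S .$$
So $d\rho(e)$ is diagonalizable with integer eigenvalues. Since $d\rho$ is a trace, $\|d\rho(e)\|\le\|d\rho\|/N<1$, and hence $d\rho(e)=0$. By simplicity and refinement, every projection of $B$ is a finite sum of such projections $e$. Projections span a dense subspace of $B$, so $d\rho=0$.
\end{proof}

\begin{rem}
The hypothesis on representations cannot be dropped. Every $V_\rho$ splits on planes, as one sees by diagonalizing the action of the scalars. If $B$ has a representation of dimension $m$ and $n\ge2$, then $\PP^n(B)$ maps to the Grassmannian of $m$-dimensional subspaces of $\C^{(n+1)m}$. The pull-back of the quotient bundle has the indecomposable bundle $T_{\PP^2}(-1)$ as a summand on a scalar plane. So every finite rank bundle on $\PP^n(B)$, $n\geq2$, has the form $V_\rho$ if and only if $B$ has no finite dimensional representations.
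\end{rem}

\noindent Mathematics Subject Classification: Primary 46L05, 58B12; Secondary 32L05, 32M05.

\end{document}
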